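\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gL}{{\mathfrak L}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\wt}[1]{\widetilde{#1}}
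\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Favorable abelian varieties of squarefree conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{/\Q}$ be a favorable abelian variety of dimension $g\ge 2$ and squarefree conductor $N$, with $2$-division field $F$. We define an integer $r(F)$ by class field theory over a subfield of $F$ of degree $g(2g+1)$. We prove that an abelian variety $B$ of conductor $N^d$, with $B[2]$ filtered by $d$ copies of $A[2]$, is isogenous to $A^d$ once their Euler factors agree on a set of at most $r(F)$ primes depending only on $F$. The condition $r(F)=0$ is equivalent to the vanishing of the extension group studied by Brumer and Kramer, and holds for their amiable fields. Some condition is needed: in each dimension $g\ge2$ there are infinitely many pairs of non-isogenous favorable Jacobians with the same $2$-torsion, and we give such a pair of threefolds of prime conductor.
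\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

Schoof \cite{Sch2} showed that a semistable abelian variety can sometimes be recognized, up to isogeny, from the simple constituents of its torsion. One needs to control the extensions of those group schemes by one another. Brumer and Kramer achieved this by class field theory for certain surfaces \cite{BK1} and threefolds \cite{BK2} of prime conductor. Their varieties have analogs in every dimension. Throughout, $g\ge2$, $n=2g+1$ and $N$ is odd and squarefree.

\begin{Def}[cf.\ {\cite[\S2]{BK2}}]
A number field $F_0$ of degree $n$ is {\em favorable} if $2$ is totally ramified in it and its discriminant is $\pm2^{2g}N$. An abelian variety $A_{/\Q}$ of dimension $g$ and conductor $N$ is {\em favorable} if $F=\Q(A[2])$ is the Galois closure of such a field, with the same $N$.
\end{Def}

Let $\theta_1,\dots,\theta_n$ be the conjugates of a generator of $F_0$. Then $\Gal(F/\Q)=\cS_n$. The field $M=\Q(\theta_1,\theta_2)$ has an involution $\tau$ exchanging $\theta_1$ and $\theta_2$. Its fixed field $K$ is the {\em pair-resolvent}, of degree $g(2g+1)$.

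Suppose for the moment that $g=3$ and $N$ is prime. Let $\Omega_K$ be the compositum of the quadratic extensions of $K$ that are unramified at odd primes and have conductor exponent at most $6$ over $2$. In \cite{BK2}, $F$ is called {\em amiable} if $\Omega_K=K$, or if $\Omega_K/K$ is quadratic and of one of two specified types. The main result \cite[Theorem 1.2]{BK2} is that, for amiable $F$, a semistable $B$ of conductor $N^d$ with $B[2]$ filtered by $d$ copies of $A[2]$ is isogenous to $A^d$. The analysis over $\Z_2$ is named in \cite[\S5]{BK2} as the difficulty in treating larger $g$.

It turns out that the local condition has the same simple form for all $g$. For a number field $L$, put $\wt L=L\otimes\Q_2$. We have $\wt F_0=\Q_2(\pi)$ with $\pi^n=2$. Let $\pi_1,\pi_2$ in $\wt M$ be the images of $\pi$ under the two embeddings $F_0\to\Q(\theta_i)\subset M$, and set
\begin{equation}\label{U}
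U=1+2\pi_1\pi_2\,\Z_2[\pi_1,\pi_2]\ \subset\ \wt M^\times .
\end{equation}

\begin{Def}
A class in $M^\times/M^{\times2}$ is {\em admissible} if it has even valuation at each odd prime and lies in $U\wt M^{\times2}$. Let $\cX(F)$ be the group of admissible classes represented by elements of $K^\times$, and let $r(F)=\dim_{\F_2}\cX(F)$.
\end{Def}

One can find $r(F)$ without leaving $K$, by imposing $g(g-1)/2$ explicit linear conditions on a group of quadratic ray class characters (Proposition \ref{Ray}). Our main theorem applies to every favorable variety.

\begin{theo}\label{Main}
Let $A$ be a favorable abelian variety of dimension $g\ge2$ and conductor $N$, and let $F=\Q(A[2])$. There is a set $\Sigma$ of at most $r(F)$ primes not dividing $2N$, depending only on $F$, with the following property. Let $B_{/\Q}$ be an abelian variety of conductor $N^d$ such that the Galois module $B[2]$ is filtered by $d$ copies of $A[2]$. If $B$ and $A^d$ have the same Euler factor at each prime of $\Sigma$, then there is an isogeny $A^d\to B$ of odd degree.

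In particular, if $r(F)=0$, every such $B$ is isogenous to $A^d$.
\end{theo}

The proofs in \cite{BK1,BK2} proceed by showing that a group $\Ext^1_{[2],\un E}(\cE,\cE)$ of self-extensions of $\cE=A[2]$ vanishes; its definition is recalled in \S\ref{Overview}. We determine this group completely. Write $\Nm_i\colon M^\times\to F_0^\times$ for the norm to $\Q(\theta_i)\simeq F_0$.

\begin{theo}\label{ExtThm}
For favorable $A$, the group $\Ext^1_{[2],\un E}(\cE,\cE)$ is isomorphic to the group of admissible classes $\alpha$ such that $\Nm_1\alpha=\Nm_2\alpha$ in $F_0^\times/F_0^{\times2}$. Moreover,
$$
r(F)\ \le\ \dim_{\F_2}\Ext^1_{[2],\un E}(\cE,\cE)\ \le\ 2\,r(F).
$$
\end{theo}

By \cite[Proposition 6.22]{BK2}, amiable fields therefore have $r(F)=0$. Thus Theorem \ref{Main} contains the theorem of Brumer and Kramer and removes its hypothesis that $B$ be semistable. It also allows any $g\ge2$ and composite $N$, and it replaces amiability by the exact condition for the extension group to vanish.

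One might hope that uniqueness always holds, so that $\Sigma$ could be taken empty. This is false, even in the setting of \cite{BK2}.

\begin{theo}\label{Pairs}
\begin{enumerate}[{\rm i)}]
\item The Jacobians of
$$
y^2=4x^7+4x+1\qquad\text{and}\qquad y^2=4x^7+(4x-1)^6
$$
are favorable threefolds of prime conductor $7^7+24^6=191926519$. Their $2$-torsion group schemes are isomorphic, but they are not isogenous over $\Q$.
\item For each $g\ge2$ and infinitely many squarefree $N$, there are two favorable Jacobians of dimension $g$ and conductor $N$ that have isomorphic $2$-torsion group schemes and are not isogenous over $\Q$.
\end{enumerate}
\end{theo}

Several of our tools are borrowed. Computing cohomology through permutation modules is the basis of explicit $2$-descent \cite{Scha}, and Dogra \cite{Do} applies it to $\wedge^2J[2]$ for hyperelliptic Jacobians $J$. Extensions of Kisin modules are compared with explicit Artin--Schreier and Kummer classes in work on Serre weights \cite{CEGM,BS}. The primes of $\Sigma$ play the role of the test primes in the Faltings--Serre method, which is developed for abelian surfaces in \cite{BPP}; here one set serves for all $d$. Theorem \ref{Pairs}(ii) adapts Kedlaya's idea \cite{Ke} of making a discriminant factor by prescribing critical points.

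We do not claim that $r(F)=0$ is necessary for uniqueness, since an extension of $\cE$ by $\cE$ is not known to come from an abelian variety. Nor have we computed $r(F)$ for the non-amiable fields in the tables of \cite{BK2}.

\section{Overview}\label{Overview}

Fix a favorable $A$. Group schemes are commutative and denoted by calligraphic letters, with the matching Roman letter for the Galois module. We use the following facts from \cite[Proposition 5.1]{BK2}: $\Gal(F/\Q)=\cS_n$, each inertia group over a prime $p\mid N$ is generated by a transposition, and $\wt F_0=\Q_2(\pi)$ with $\pi^n=2$. Also, $N>1$ by \cite{Fo1}.

Let $P=\F_2^n$ be the permutation module and $E\subset P$ the hyperplane of vectors with sum zero. As $n$ is odd, $E$ is absolutely simple and is self-dual under the dot product. We have $A[2]\simeq E$. Indeed, the conductor hypothesis makes each transposition $(k,k+1)$ act on $A[2]$ as a transvection $1+v_k\otimes\lambda_k$. The Coxeter relations force $(\lambda_k(v_l))$ to be the Cartan matrix of type $A_{n-1}$ modulo $2$, which is invertible. So the $v_k$ form a basis of $A[2]$, on which $\cS_n$ acts as on the simple roots in $E$.

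Let $V$ be a finite $\Z_2[G_\Q]$-module with $\mu(V)$ composition factors, all isomorphic to $E$. Inertia at $p\mid N$ acts on $V$ through a $2$-group, hence through a cyclic group $\langle\sigma_p\rangle$. The conductor exponent of $V$ at $p$ is the $\Z_2$-length of $(\sigma_p-1)V$. It is superadditive in exact sequences, so it is at least $\mu(V)$. Let $\un C$ be the category of finite $\Z_2[G_\Q]$-modules $V$ such that:
\begin{enumerate}[{\bf C1.}]
\item All composition factors of $V$ are isomorphic to $E$.
\item $V$ is unramified at the primes not dividing $2N$ and is {\em flat} at $2$, that is, it prolongs to a finite flat group scheme over $\Z_2$.
\item For each $p\mid N$, the length of $(\sigma_p-1)V$ is $\mu(V)$.
\end{enumerate}
This category is closed under direct sums, subquotients and Cartier duals. The category $\un E$ of \cite{BK1,BK2}, with its conditions imposed at each $p\mid N$, consists of the finite flat group schemes $\cV$ over $\Z[1/N]$ filtered by copies of $\cE=A[2]$, such that $V$ satisfies {\bf C3} and $(\sigma_p-1)^2V=0$ for all $p\mid N$. The classes of self-extensions of $\cE$ that lie in $\un E$ and are killed by $2$ form the group $\Ext^1_{[2],\un E}(\cE,\cE)$.

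Below, we identify self-extensions of $E$ with square classes in $M$. In \S\ref{KisinSec} and \S\ref{LocalSec}, we show that the flat ones are those coming from $U$. No decomposition of $\cE_{\vert\Z_2}$ into simple factors is used, which makes the argument uniform in $g$. In \S\ref{Arith}, we study $\cX(F)$ and construct $\Sigma$. Theorems \ref{Main} and \ref{ExtThm} are proved in \S\ref{Global}. The passage from $M$ to $K$ rests on duality: an involution of a non-zero $\F_2$-vector space has a non-zero fixed vector, so only self-dual extensions need to be excluded. Theorem \ref{Pairs} is proved in \S\ref{Examples} and Appendix \ref{Sieve}.

\subsection*{Permutation modules}
The matrix algebra $\End(P)$ is the permutation module on ordered pairs $(i,j)$. These pairs index the geometric points of the algebra $F_0\otimes F_0=F_0\times M$. For any field $k\supseteq\Q$, Shapiro's lemma and Kummer theory give
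\begin{equation}\label{Shapiro}
H^1(k,\End(P))=(F_0\otimes F_0\otimes k)^\times/\text{squares}.
\end{equation}
The matrix $\mathbf e$ with all entries $1$ is an invariant idempotent with kernel $E$. Thus
$$
\gh=\End(E)=(1-\mathbf e)\End(P)(1-\mathbf e)
$$
is a direct summand of $\End(P)$. It consists of the matrices whose rows and columns have sum zero.

Let $\Lambda=\F_2[\epsilon]$ with $\epsilon^2=0$. A self-extension of $E$ killed by $2$ can be written $V=E\otimes\Lambda$, with action
\begin{equation}\label{rhoV}
\rho_V(\gamma)=(1+\epsilon\, c(\gamma))\,\rho_E(\gamma)
\end{equation}
for a cocycle $c$ with values in $\gh$. The extension classes over $k$ form the group $H^1(k,\gh)$.

\begin{lem}\label{Dict}
Projection to the factor $M$ in \eqref{Shapiro} is an isomorphism
$$
H^1(k,\gh)\ \simeq\ \{\alpha\in(M\otimes k)^\times/\text{\rm squares}\ \mid\ \Nm_1\alpha=\Nm_2\alpha\},
$$
compatible with extension of $k$. If $V$ has class $\alpha$, then its dual has class $\tau\alpha$, and $\tr c$ is the quadratic character attached to the norm of $\alpha$ in $k^\times/k^{\times2}$.
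\end{lem}

\begin{proof}
Write a class in \eqref{Shapiro} as $(\beta,\alpha)$. The row sum and column sum maps $\End(P)\to P$ induce the norms to the two tensor factors, so they send this class to $\beta\Nm_1\alpha$ and $\beta\Nm_2\alpha$. Both maps vanish on $\gh$. Conversely, right and left multiplication by $\mathbf e$ factor through them, so a class killed by both lies in $H^1(k,\gh)$. Hence $H^1(k,\gh)$ is defined by $\beta=\Nm_1\alpha=\Nm_2\alpha$.

The inverse transpose of \eqref{rhoV} has the transposed cocycle, and transposition exchanges the tensor factors. Finally, the trace induces the norm of $\beta$ to $k$, which is the norm of $\alpha$.
\end{proof}

\section{Some Kisin modules}\label{KisinSec}

Let $C$ be the completion of $\ov\Q_2$, with $\ord(2)=1$ and valuation ideal $\gm$. Its tilt $C^\flat$ comes with a multiplicative, Galois equivariant map $x\mapsto x^\sharp$ to $C$, and $\ord(x)=\ord(x^\sharp)$. This map is additive modulo $2$ on integral elements. By scaling,
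\begin{equation}\label{sharp}
\ord\big((x+y)^\sharp-x^\sharp-y^\sharp\big)\ \ge\ 1+\min\{\ord x,\ord y\}.
\end{equation}

A compatible system of roots $2^{1/2^m}$ defines an element $u$ of $C^\flat$ with $u^\sharp=2$. Let $G_\infty\subset G_{\Q_2}$ be the subgroup fixing these roots and let $\kk=\F_2(\!(u)\!)$. The theory of the field of norms \cite{Wi} identifies $G_\infty$ with $\Gal(\kk^{\rm sep}/\kk)$. The functor
$$
D(W)=(W\otimes\kk^{\rm sep})^{G_\infty}
$$
is an exact tensor equivalence from finite $\F_2[G_\infty]$-modules to \'etale $\varphi$-modules over $\kk$, where $\varphi$ is induced by squaring on $\kk^{\rm sep}$ \cite{Fo2}.

For an $\F_2[[u]]$-lattice $\gL$ in an \'etale $\varphi$-module, let $\gL'$ be the lattice spanned by $\varphi(\gL)$. We call $\gL$ a {\em Kisin lattice} if
$$
u\gL\subseteq\gL'\subseteq\gL.
$$
Equivalently, if $\Phi$ is the matrix of $\varphi$ in a basis of $\gL$, both $\Phi$ and $u\Phi^{-1}$ are integral.

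\begin{theo}[\cite{Kim}]\label{Kim}
There is an equivalence $\cV\mapsto\gL(\cV)$ from the category of finite flat group schemes over $\Z_2$ killed by $2$ to the category of Kisin lattices, with a natural isomorphism $\gL(\cV)[1/u]\simeq D(V)$.
\end{theo}

This is the case $p=2$ of the classification of Breuil and Kisin, also obtained by Lau \cite{La} and Liu \cite{Liu}. We have composed the usual anti-equivalence with Cartier duality, which introduces no twist modulo $2$.

Fix an embedding $\ov\Q\subset\ov\Q_2$. In this section and in Lemmas \ref{Kummer} and \ref{Units}, $\pi_1,\dots,\pi_n$ denote the conjugates of $\pi$ corresponding to $\theta_1,\dots,\theta_n$. Let $t_i$ be the $n$-th root of $u$ with $t_i^\sharp=\pi_i$. Then $G_\infty$ permutes the $t_i$ as it does the $\pi_i$. Hence $D(P)$ is the field $\kk(t)$, where $t=(t_1,\dots,t_n)$ and $\varphi$ is squaring. The subspace $D(E)$ has basis $t,\dots,t^{n-1}$. Let $\gM$ be the lattice with this basis. Then
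\begin{equation}\label{Mprime}
\gM'\ \text{ has basis }\ \{t^a\mid a\text{ even}\}\cup\{ut^a\mid a\text{ odd}\},\qquad 1\le a\le n-1,
\end{equation}
so $\gM$ is a Kisin lattice.

\begin{lem}\label{Unique}
The only Kisin lattice in $D(E)$ is $\gM$. Hence $\cE$ is the only prolongation of $E$ over $\Z_2$, and $\gL(\cE)=\gM$.
\end{lem}

\begin{proof}
A Kisin lattice $\gL$ is bounded and stable under squaring, so it lies in $\F_2[[t]]\cap D(E)=\gM$. Take duals with respect to the dot product, which commutes with $\varphi$. Then $\gL^\vee\subseteq(\gL^\vee)'\subseteq u^{-1}\gL^\vee$, so $u\gL^\vee$ is also a Kisin lattice and lies in $\gM$. The dot product of $t^a$ and $t^b$ is $u$ if $a+b=n$ and $0$ otherwise, so $\gM=u\gM^\vee$. Thus $\gL^\vee\subseteq\gM^\vee$, and $\gL\supseteq\gM$.
\end{proof}

For $m$ in $D(\gh)=\End_\kk D(E)$, let $D_m$ be $D(E)\otimes\Lambda$ with Frobenius $(1+\epsilon m)\varphi$. Choose $z$ in $\gh\otimes\kk^{\rm sep}$ with $\varphi(z)+z=m$. The vectors of $D_m\otimes\kk^{\rm sep}$ fixed by Frobenius are the $(1+\epsilon z)v$ with $v$ in $E\otimes\Lambda$. So $D_m$ corresponds to the class $[m]$ in $H^1(G_\infty,\gh)$ of the cocycle $\gamma\mapsto\gamma z-z$.

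The map $m\mapsto[m]$ is additive and $[\varphi(m)]=[m]$. If the entries of $m$ have positive valuation, then $[m]=0$, as one sees from $z=\sum_{k\ge0}\varphi^k(m)$. A $\kk$-basis of $D(\gh)$ is given by the matrices
$$
m_{ab}=\big(t_i^at_j^{-b}\big)_{i,j},\qquad 1\le a,b\le n-1,
$$
since $m_{ab}$ sends $t^b$ to $t^a$ and kills the other basis vectors.

\begin{prop}\label{Span}
The restrictions to $G_\infty$ of the flat classes in $H^1(\Q_2,\gh)$ are exactly the $\F_2$-linear combinations of the $[m_{ab}]$.
\end{prop}

\begin{proof}
The lattice $\gM\otimes\Lambda$ in $D_m$ is a Kisin lattice if and only if
\begin{equation}\label{height}
m\gM'\subseteq\gM\quad\text{and}\quad um\gM\subseteq\gM'.
\end{equation}
This holds when $m$ is a sum of matrices $m_{ab}$. Theorem \ref{Kim} then provides maps $\cE\to\cV\to\cE$. Their generic fibers form a short exact sequence, because they do so as $G_\infty$-modules. This gives a flat class restricting to $[m]$.

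Conversely, let $V$ be a flat extension and $\gL$ a Kisin lattice in $D(V)$. In a basis of $\gL$ adapted to the extension, $\Phi$ is block triangular. So the lattices induced on the submodule and the quotient are Kisin lattices, and both equal $\gM$ by Lemma \ref{Unique}. A linear splitting identifies $\gL$ with $\gM\otimes\Lambda$ in some $D_m$, and \eqref{height} holds.

Write $m=\sum c_{ab}m_{ab}$ with $c_{ab}$ in $\kk$. By \eqref{Mprime}, $c_{ab}$ is integral unless $a$ is even and $b$ is odd. In that case $uc_{ab}$ is integral, and
$$
u^{-1}m_{ab}=\varphi\big(m_{a/2,\,(b+n)/2}\big).
$$
Since the entries of every $um_{ab}$ have positive valuation, $[m]$ is in the stated span.
\end{proof}

\section{The local Kummer classes}\label{LocalSec}

We now return to characteristic $0$. By \eqref{Shapiro}, $H^1(\Q_2,\End(P))$ is the group of square classes of $\wt F_0\otimes_{\Q_2}\wt F_0$. Each factor $\Q_2(\pi_i,\pi_j)$ of this algebra has ramification index $n$ over $\Q_2$.

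Recall the structure of square classes in a $2$-adic field of ramification index $n$, with higher unit groups $U^{(i)}$. Modulo squares, $U^{(i)}/U^{(i+1)}$ is the residue field for odd $i<2n$ and is trivial for even $i<2n$. A class of exact odd level $i<2n$ defines a quadratic extension of conductor exponent $2n+1-i$, while a class of odd valuation has conductor exponent $2n+1$. The classes from $U^{(2n)}$ are the unramified ones, and $U^{(2n+1)}$ consists of squares.

\begin{lem}\label{Kummer}
The class of $\kappa_{ab}=1+2\pi^a\otimes\pi^{n-b}$ restricts to $[m_{ab}]$ on $G_\infty$.
\end{lem}

\begin{proof}
Fix $(i,j)$ and let $z^2+z=t_i^at_j^{-b}$. The right side has valuation greater than $-1$, hence so do $z$ and $z^2$. By \eqref{sharp},
$$
(z^\sharp)^2+z^\sharp\equiv\pi_i^a\pi_j^{-b}\pmod\gm .
$$
Since $2z^\sharp+1$ is a unit, Hensel's lemma gives a unique $w$ in $z^\sharp+\gm$ with $w^2+w=\pi_i^a\pi_j^{-b}$. Then $(1+2w)^2=1+2\pi_i^a\pi_j^{n-b}$.

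Again by \eqref{sharp}, replacing $z$ by $z+1$ replaces $w$ by $-1-w$, and so changes the sign of $1+2w$. Letting $(i,j)$ vary, we obtain a $G_\infty$-equivariant isomorphism of $\End(P)$-torsors, from the matrix solutions of $\varphi(z)+z=m_{ab}$ to the square roots of $\kappa_{ab}$.
\end{proof}

\begin{lem}\label{Units}
Flat classes are represented by units of the maximal order of $\wt F_0\otimes\wt F_0$. Restriction to $G_\infty$ is injective on the classes of such units.
\end{lem}

\begin{proof}
Let $V$ be flat, with cocycle $c$, and let $\alpha$ be the component of its class in $L=\Q_2(\pi_i,\pi_j)$. The Kummer character of $\alpha$ is the $(i,j)$-entry of $c$ restricted to $G_L$, so $L(\sqrt\alpha)\subseteq\Q_2(V)$. By \cite[Th\'eor\`eme A]{Fo1}, the ramification group $G_{\Q_2}^v$ acts trivially on $V$ for $v>1$, in Serre's upper numbering. As $L/\Q_2$ is tame, $G_{\Q_2}^v=G_L^{nv}$ for $v>0$. Hence $\alpha$ has conductor exponent at most $n+1$, and its valuation is even.

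Next, $L_m=L(2^{1/2^m})$ is totally ramified of degree $2^m$ over $L$, and $2^{1/2^m}$ has odd valuation $n$ in it. If a unit $\alpha$ of $L$ is a square in $L_{m+1}$, then $\alpha$ or $2^{1/2^m}\alpha$ is a square in $L_m$. The second is impossible. By induction, $\alpha$ is a square in $L$.
\end{proof}

From now on, $\pi_1$ and $\pi_2$ are again the elements of $\wt M$ in \eqref{U}. Let $\cO$ be the maximal order of $\wt M$. Since $1+4\pi_1\cO$ consists of squares,
\begin{equation}\label{hom}
x\longmapsto1+2x\quad\text{is a homomorphism}\quad\pi_1\cO/2\pi_1\cO\longrightarrow\wt M^\times/\wt M^{\times2}.
\end{equation}

\begin{theo}\label{Flat}
Under Lemma {\rm\ref{Dict}}, the flat classes in $H^1(\Q_2,\gh)$ form the group $U\wt M^{\times2}/\wt M^{\times2}$.
\end{theo}

\begin{proof}
The flat classes and the group generated by the $\kappa_{ab}$ have the same restriction to $G_\infty$, by Proposition \ref{Span} and Lemma \ref{Kummer}. They coincide by Lemma \ref{Units}. The projections of the $\kappa_{ab}$ to $\wt M$ are the elements
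\begin{equation}\label{gens}
1+2\pi_1^a\pi_2^b,\qquad1\le a,b\le n-1,
\end{equation}
and these generate the image of $U$ by \eqref{hom}.
\end{proof}

To put this in coordinates, set
$$
\zeta=\pi_2/\pi_1,\qquad\eta=\zeta+\zeta^{-1},\qquad\varpi=\pi_1\zeta^{g+1}.
$$
Then $\varpi^2=\pi_1\pi_2$, $\varpi^n=2$, $\tau\varpi=\varpi$ and $\tau\zeta=\zeta^{-1}$. The ring $\Z_2[\zeta]\simeq\Z_2[x]/(1+x+\dots+x^{n-1})$ is \'etale of rank $2g$, and its ring of invariants $\Z_2[\eta]$ is \'etale of rank $g$. We have $\wt M=\Q_2[\zeta,\varpi]$ and $\wt K=\Q_2[\eta,\varpi]$. In particular, $M/K$ is unramified over $2$, so a class of $\wt K$ has the same conductor exponents over $\wt K$ as over $\wt M$.

By the structure of square classes, a class of $\wt M$ with all conductor exponents at most $2g$ is the product of an unramified class and
\begin{equation}\label{coords}
\prod_{k=1}^g\,(1+2x_k\varpi^{2k}),\qquad x_k\in\Z_2[\zeta].
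\end{equation}
The $x_k$ are unique modulo $2$ and depend additively on the class, by \eqref{hom}. The same holds for $\wt K$, with $x_k$ in $\Z_2[\eta]$. In that case write
$$
x_k\equiv\sum_{j=0}^{g-1}x_{kj}\,\eta^j\pmod 2,\qquad x_{kj}\in\F_2.
$$

\begin{prop}\label{Coords}
The flat classes are generated by the unramified classes of $\wt M$ and the $g^2$ elements
$$
1+2\zeta^j\varpi^{2k},\qquad1\le k\le g,\quad|j|<k.
$$
In particular, their conductor exponents are at most $2g$. An element of $\wt K^\times$ lies in $U\wt M^{\times2}$ if and only if its conductor exponents are at most $2g$ and $x_{kj}=0$ for $1\le k\le j\le g-1$.
\end{prop}

\begin{proof}
Consider the generators \eqref{gens}. Those with $a+b>n$ are squares. Those with $a+b=n$ are the $1+4\zeta^b$, which generate the unramified classes. Those with $a+b=2k<n$ are the listed elements, with $j=b-k$.

Suppose $a+b<n$ is odd, say with $a$ odd and $b$ even. Put $y=\pi_1^{(a+n)/2}\pi_2^{b/2}$. Then $(1+y)^2=1+2(y+\pi_1^a\pi_2^b)$, so our generator has the class of $1+2y$. The monomial $y$ has degree strictly between $a+b$ and $n$. After finitely many such steps the degree is even. This proves the first claim.

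Thus a class \eqref{coords} is flat exactly when each $x_k$ lies, modulo $2$, in the span of the $\zeta^j$ with $|j|<k$. These powers are linearly independent over $\F_2$, so the $\tau$-invariant elements of their span are the polynomials in $\eta$ of degree less than $k$.
\end{proof}

\begin{Rem}
The $2k-1$ generators with a given $k$ have conductor exponent $2(g+1-k)$. For $g=3$, there are one, three and five of them, with exponents $6$, $4$ and $2$ respectively. This matches the conductors found for the individual Honda parameters in \cite[\S4.2]{BK2}.
\end{Rem}

\section{Arithmetic of the pair-resolvent}\label{Arith}

We have $\Gal(F/K)=\langle(12)\rangle\times\cS_{n-2}$ and $\Gal(F/M)=\cS_{n-2}$. An odd prime of $F$ lies over a prime ramified in $M/K$ exactly when its inertia group is $\langle(12)\rangle$. For $p\mid N$, the primes over $p$ with this inertia group form one orbit under the centralizer $\Gal(F/K)$ of $(12)$. So exactly one prime of $K$ over each $p\mid N$ ramifies in $M$.

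Let $\gn$ be the product of these primes and $\gp$ the product of the primes of $K$ over $2$. Let $\cY$ be the group of $\alpha$ in $K^\times/K^{\times2}$ such that the conductor of $K(\sqrt\alpha)/K$ divides $\gp^{2g}\gn\infty$, where $\infty$ stands for all the real places. It contains the class $\delta$ defining $M/K$. The coordinates of \S\ref{LocalSec} give a linear map
$$
\xi\colon\cY\longrightarrow\F_2^{\,g(g-1)/2},\qquad\xi(\alpha)=(x_{kj})_{1\le k\le j\le g-1}.
$$

\begin{prop}\label{Ray}
We have $\cX(F)\simeq(\ker\xi)/\langle\delta\rangle$. If $F_0$ has $2s+1$ real places and $N$ has $\omega$ prime factors, then
$$
r(F)\ \ge\ s^2+\omega-1-g(g-1)/2.
$$
In particular, $r(F)>0$ if $F_0$ is totally real.
\end{prop}

\begin{proof}
An element of $K^\times$ has even valuation at all odd primes of $M$ if and only if it has even valuation at all odd primes of $K$ not dividing $\gn$. With Proposition \ref{Coords}, this gives the first claim.

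For the bound, we count as in \cite[Lemma 5.5]{BK2}. Complex conjugation fixes $\binom{2s+1}2+g-s=2s^2+g$ unordered pairs, so $K$ has $g^2+g+s^2$ archimedean places. Hence the $\gn$-units of $K$ modulo squares have dimension $g^2+g+s^2+\omega$. The conductor bound over $2$ imposes $g$ linear conditions at each of the $g+1$ levels $1,3,\dots,n$. Therefore $\dim\cY\ge s^2+\omega$.
\end{proof}

\begin{cor}
Let $g=3$ and let $N$ be prime. Then $r(F)=0$ if and only if $(x_{11},x_{12},x_{22})$ is injective on the Kummer group of $\Omega_K/K$.
\end{cor}

\begin{proof}
Here $\gn$ is prime and ramifies in $M$, so $\cY$ is the direct product of that Kummer group and $\langle\delta\rangle$.
\end{proof}

\begin{lem}\label{Descent}
Let $\alpha$ in $M^\times/M^{\times2}$ be fixed by $\tau$. Then $\alpha$ is represented by an element of $K^\times$ if there is a place $w$ of $M$ of either of the following kinds:
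\begin{enumerate}[{\rm i)}]
\item $w$ is finite, ramified over $K$ and unramified in $M(\sqrt\alpha)$;
\item $w$ has local degree $2$ over $K$ and $\alpha$ is a square in $M_w$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\alpha\ne1$, so that $M(\sqrt\alpha)/K$ is Galois of degree $4$. The inertia group over $w$ in case (i), or the decomposition group in case (ii), has order $2$ and acts non-trivially on $M$. So the extension is biquadratic.
\end{proof}

\begin{Def}
A {\em test prime} is a prime $\ell\nmid2N$ whose Frobenius in $\cS_n$ is a $2g$-cycle. It {\em detects} a class $\alpha$ in $M^\times/M^{\times2}$ if $\alpha$ is not a square in $M\otimes\Q_\ell$.
\end{Def}

\begin{prop}\label{Test}
There is a set $\Sigma$ of at most $r(F)$ test primes such that each non-trivial class in $\cX(F)$ is detected by some prime of $\Sigma$.
\end{prop}

\begin{proof}
The classes not detected by a given prime form a subgroup. So it suffices to show that a class of $\cX(F)$ detected by no test prime is trivial. Represent it by $\alpha$ in $K^\times$, with conjugates $\alpha_{ij}=\alpha_{ji}$. Let $L$ be generated over $F$ by their square roots, and put $\Gamma=\Gal(L/\Q)$ and $W=\Gal(L/F)$. An element $w$ of $W$ multiplies $\sqrt{\alpha_{ij}}$ by $(-1)^{w_{ij}}$, with $w_{ij}$ in $\F_2$. Conjugation by $\Gamma$ permutes the indices.

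Let $\gamma$ in $\Gamma$ lift a $2g$-cycle $s$. By Chebotarev's theorem, $\gamma$ is a Frobenius at a test prime. The primes of $F$ over that prime split in $L$, so $\gamma^{2g}=1$. The same is true of $w\gamma$ for $w$ in $W$. Hence $\sum_{k=0}^{2g-1}s^kw=0$ for every $2g$-cycle $s$.

Evaluating at a pair containing the fixed point of $s$, we find $\sum_{j\ne i}w_{ij}=0$ for all $i$. Evaluating at a pair $\{j,sj\}$, we find that $w$ has sum zero over the edges of every $2g$-gon. Comparison of the polygons $(a,b,c,d,\dots)$ and $(a,c,b,d,\dots)$ gives
$$
w_{ab}+w_{ac}=w_{db}+w_{dc}
$$
for distinct $a,b,c,d$. So $w_{ab}+w_{ac}$ is independent of $a\notin\{b,c\}$. Its sum over these $n-2$ values of $a$ is zero, and $n-2$ is odd. Thus $w_{ab}=w_{ac}$, and all the $w_{ij}$ are equal. It follows that $W$ is central of order at most $2$.

We claim that $\Gamma\simeq\cS_n\times W$. Assume $|W|=2$. Then $\sqrt\alpha\notin F$, so $\Gal(L/K(\sqrt\alpha))$ maps isomorphically onto $\Gal(F/K)$. Hence $(12)$ and $(34)$ lift to commuting involutions. By conjugacy and centrality, all lifts of transpositions are involutions, and lifts of disjoint transpositions commute. Choose lifts $s_k$ of $(k,k+1)$ one after another so that $(s_ks_{k+1})^3=1$. They satisfy the Coxeter relations, which proves the claim.

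Now every quadratic character of $\Gal(L/M)=\cS_{n-2}\times W$ extends to $\Gamma$. So $\alpha$ lies in $qM^{\times2}$ for some squarefree integer $q$. Over each rational prime there is a prime of $M$ with odd ramification index: for $p\mid N$, take one below a prime of $F$ with inertia group $\langle(34)\rangle$. Since admissible classes have even valuation everywhere, $q=\pm1$. Finally, $-1=1-\varpi^n$ has conductor exponent $n+1>2g$, so it is not admissible by Proposition \ref{Coords}. Hence $q=1$.
\end{proof}

\section{Favorable abelian varieties}\label{Global}

In this section, an {\em extension} is a self-extension $V$ of $E$ over $\Q$ killed by $2$. Its class $\alpha$ is viewed in $M^\times/M^{\times2}$ by Lemma \ref{Dict}.

\begin{lem}\label{AtN}
Let $V$ be an extension with class $\alpha$.
\begin{enumerate}[{\rm i)}]
\item If $\alpha$ is admissible, then $V$ is in $\un C$ and $(\sigma_p-1)^2V=0$ for all $p\mid N$.
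\item Suppose $V$ is in $\un C$. If $(\sigma_p-1)^2V=0$ for all $p\mid N$, or if $\alpha$ is represented by an element of $K^\times$, then $\alpha$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be odd and apply Lemma \ref{Dict} to the maximal unramified extension of $\Q_p$. We see that $V$ splits over inertia at $p$ if and only if $\alpha$ has even valuation at all primes over $p$. With Theorem \ref{Flat}, this proves (i). It also reduces (ii) to showing that $V$ splits over $\langle\sigma_p\rangle$ for $p\mid N$.

By {\bf C3}, the $\Lambda$-module $(\sigma_p-1)V$ has dimension $2$ over $\F_2$. It contains a vector $v\notin\epsilon V$, so it equals $\Lambda v$. Thus $\sigma_p-1=v\otimes\lambda$ for a surjective $\Lambda$-linear map $\lambda\colon V\to\Lambda$. We have
$$
(\sigma_p-1)^2=\lambda(v)(\sigma_p-1)\qquad\text{and}\qquad1+\lambda(v)={\det}_\Lambda\,\sigma_p=1+\epsilon\tr c(\sigma_p).
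$$
If $\alpha$ comes from $K^\times$, its norm from $M$ to $\Q$ is a square, so $\tr c=0$ by Lemma \ref{Dict}. Either hypothesis therefore gives $\lambda(v)=0$.

Extend $v$ to a $\Lambda$-basis of $\ker\lambda$ and adjoin a vector on which $\lambda$ is $1$. The $\F_2$-span of this basis is a $\sigma_p$-stable complement to $\epsilon V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExtThm}]
A Galois module satisfying {\bf C2} prolongs over $\Z[1/N]$, by gluing \cite[Proposition 2.3]{Sch1}. By Lemma \ref{Unique}, every flat subquotient with generic fiber $E$ is a copy of $\cE$. So an extension satisfying {\bf C2} prolongs to an extension of $\cE$ by $\cE$. If its generic fiber splits, the closure of a complement maps isomorphically to $\cE$, by the same lemma. Lemmas \ref{Dict} and \ref{AtN} now give the stated description of $\Ext^1_{[2],\un E}(\cE,\cE)$.

This group is stable under $\tau$ and contains $\cX(F)$. Since $N>1$, some odd prime ramifies in $M/K$. So Lemma \ref{Descent}(i) shows that $\cX(F)$ is the whole kernel of $1+\tau$. As $(1+\tau)^2=0$, the image of $1+\tau$ lies in its kernel, and the inequalities follow.
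\end{proof}

Fix $\Sigma$ as in Proposition \ref{Test}. The next result makes no assumption of semistability.

\begin{prop}\label{Split}
An extension that lies in $\un C$ and splits over $\Q_\ell$ for all $\ell$ in $\Sigma$ is split.
\end{prop}

\begin{proof}
By the closure properties of $\un C$, the classes of such extensions form a group $\cZ$, stable under $\tau$. If $\beta$ is non-trivial in $\cZ$, then $\beta$ or $\beta\cdot\tau\beta$ is non-trivial and fixed by $\tau$. So it suffices to show that any $\tau$-invariant class $\alpha$ in $\cZ$ is trivial.

We check that Lemma \ref{Descent}(ii) applies. If $F_0$ is not totally real, some complex conjugation exchanges $\theta_1$ and $\theta_2$. This gives a complex place of $M$ over a real place of $K$. If $F_0$ is totally real, then $\Sigma$ contains a prime $\ell$, by Proposition \ref{Ray}. Choose a prime of $F$ over $\ell$ whose Frobenius $s$ is such that $s^g$ exchanges $1$ and $2$. The prime of $M$ below it is inert over $K$, and $\alpha$ is a square there.

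In both cases, $\alpha$ is represented by an element of $K^\times$. By Lemma \ref{AtN}(ii), it lies in $\cX(F)$. No prime of $\Sigma$ detects it, so it is trivial.
\end{proof}

The last step is a variant of Schoof's theorem on $p$-divisible groups \cite[Theorem 8.3]{Sch2}, for which we give a direct argument.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $T=T_2A\oplus T_2B$. Each $T/2^kT$ satisfies {\bf C1} and {\bf C2} and has $k(d+1)$ composition factors. At $p\mid N$, the conductor hypotheses say that $\sigma_p-1$ has rank $d+1$ on $T$. So $(\sigma_p-1)(T/2^kT)$ has length at most $k(d+1)$, and {\bf C3} holds. Hence every finite subquotient of a power of $T$ lies in $\un C$.

For $\ell$ in $\Sigma$, let $\phi_\ell$ be a Frobenius and $Q_\ell$ its characteristic polynomial on $T_2A$. Its characteristic polynomial on $T_2B$ is $Q_\ell^d$. Frobenius acts semisimply on the rational Tate module of an abelian variety over a finite field, so $Q_\ell(\phi_\ell)$ kills $T$. Deleting the coordinate fixed by $\phi_\ell$ shows that $E$ is free of rank one over $\F_2[x]/(x^{2g}-1)$, with $x$ acting as $\phi_\ell$. Thus $Q_\ell\equiv x^{2g}-1\pmod2$. An extension unramified at $\ell$ and killed by $Q_\ell(\phi_\ell)$ is a module over that ring, and so splits over $\Q_\ell$. By Proposition \ref{Split}, every extension occurring as a subquotient of a power of $T$ is split.

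Let $R$ be the image of $\Z_2[G_\Q]$ in $\End(T)$. As a left module, $R$ embeds in a power of $T$. So $R/2R$ has no non-split subquotient with two composition factors. By induction on length, such a module is semisimple. Thus $R/2R$ is a semisimple algebra whose only simple module is the absolutely simple module $E$. It follows that $R/2R\simeq\End(E)$ and that $R$ is free of rank $4g^2$ over $\Z_2$.

The map $R\to\End(T_2A)$ is onto by Nakayama's lemma, hence is an isomorphism. So $T_2B$ is a module over this matrix algebra, and $T_2B\simeq(T_2A)^d$ as Galois modules. By Faltings' theorem \cite{Fa},
$$
\Hom(A^d,B)\otimes\Z_2=\Hom_{G_\Q}\big((T_2A)^d,T_2B\big).
$$
Some homomorphism $A^d\to B$ is therefore an isomorphism on $2$-torsion. It is an isogeny of odd degree.
\end{proof}

\section{Some non-isogenous favorable Jacobians}\label{Examples}

We use the curves of \cite[\S5]{BK2}. Let $h=1+4f$, with $f$ monic of degree $n$ in $\Z[x]$, and let $J$ be the Jacobian of $y^2=h(x)$. The model $y^2+y=f(x)$ has good reduction at $2$. A root $\theta$ of $h$ has $\ord(\theta)=-2/n$ and $\ord(h'(\theta))=2/n$. So $h$ is irreducible, $2$ is totally ramified in $F_0=\Q(\theta)$, and $\disc h=\pm2^{4g}N$ with $N$ odd.

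Suppose this $N$ is squarefree. Then $F_0$ is favorable. Modulo $p\mid N$, the curve is irreducible with a single node, so $J$ is semistable of toric rank one. Since $\Q(J[2])$ is the splitting field of $h$, the Jacobian $J$ is favorable of conductor $N$.

A fractional linear change of the roots preserves the splitting field. It usually changes the curve, because the branch point at infinity is not moved with them.

\begin{prop}\label{Twin}
Let $w$ in $\Z[x]$ have degree at most $n-2$, and put
$$
h(x)=4x^n+(1+4x)(1+4w(x)),\qquad h^*(x)=(1-4x)^n\,h\Big(\frac x{1-4x}\Big).
$$
Suppose the odd part $N$ of $|\disc h|$ is squarefree. Then the Jacobians of $y^2=h(x)$ and $y^2=h^*(x)$ are favorable of conductor $N$. Their $2$-torsion group schemes over $\Z[1/N]$ are isomorphic, and they are not isogenous over $\Q$.
\end{prop}

\begin{proof}
We have
$$
h^*(x)=4x^n+(1-4x)^{2g}\Big(1+4w\Big(\frac x{1-4x}\Big)\Big).
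$$
So $h=1+4f$ and $h^*=1+4f^*$, where $f$ and $f^*$ are monic of degree $n$ in $\Z[x]$ and
$$
f\equiv x^n+x+w,\qquad f^*\equiv x^n+w\pmod2.
$$
As binary forms of degree $n$, $h$ and $h^*$ are equivalent under ${\rm SL}_2(\Z)$. They therefore have the same discriminant and define the same field. Both Jacobians are favorable with Galois module $E$, and the group schemes are isomorphic by Lemma \ref{Unique}.

Modulo $2$, the polynomials $f$ and $f^*$ agree at $0$ and differ at $1$. So the two curves have different numbers of points over $\F_2$, and their Jacobians are not isogenous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pairs}]
For (i), take $g=3$ and $w=0$. The discriminant of $4x^7+4x+1$ is $-2^{12}N$, with $N=7^7+24^6=191926519$. To certify that $N$ is prime, write $N-1=1302q$, where $q=147409$ is prime by trial division. One computes
$$
2^{N-1}\equiv1\quad\text{and}\quad2^{1302}\equiv113599946\not\equiv1\pmod N.
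$$
So $q$ divides the order of $(\Z/N\Z)^\times$, and some prime $p\mid N$ satisfies $p\equiv1\pmod q$. Then $N/p\equiv1\pmod q$ and $N/p<q$, which gives $N=p$.

Part (ii) follows from Propositions \ref{Twin} and \ref{Sqfree}.
\end{proof}

By Theorem \ref{Main}, all these fields have $r(F)>0$. In particular, the field in (i) is not amiable, and the amiability hypothesis cannot be deleted from \cite[Theorem 1.2]{BK2}.

\appendix

\section{Squarefree discriminants}\label{Sieve}

Kedlaya \cite{Ke} obtains squarefree discriminants by giving a polynomial rational critical points and varying its constant term. In the variable $X=1+4x$, our constant term is fixed. We vary the linear term instead, and take quadratic units as critical points.

\begin{prop}\label{Sqfree}
Let $g\ge2$. As $w$ varies in Proposition {\rm\ref{Twin}}, the odd part of $|\disc h|$ takes infinitely many squarefree values.
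\end{prop}

\begin{proof}
For $b=(b_1,\dots,b_g)$ with $\sum b_i=0$, put
$$
S_b(X)=(2gX+1)\prod_{i=1}^g\big((X-1)^2-b_iX\big).
$$
The coefficients of $1$, $X$ and $X^n$ do not depend on $b$, so $S_b-S_0=\sum_{k=2}^{n-1}c_k(b)X^k$. Define
$$
G_b=\sum_{k=2}^{n-1}\frac{c_k(b)}{k-1}X^k,\qquad H=(X-1)^n+G_b+tX,\qquad\psi_b=\frac{(X-1)^n+G_b}X.
$$
Then $H$ is monic, $H(0)=-1$ and $XH'-H=X^2\psi_b'=S_b$. So $\disc H$ is the resultant of $H$ and $S_b$, up to sign. Since the roots $\rho$ of $S_b$ have product $-1/2g$,
\begin{equation}\label{Delta}
\Delta_b(t):=\disc H=\pm(2g)^{2g}\prod_\rho\big(t+\psi_b(\rho)\big).
\end{equation}
For rational $b$, this is a product of polynomials of degree at most $2$ over $\Q$.

\smallskip\noindent{\em Step 1: choice of $b$.}
We first find a complex $b$ for which $\Delta_b$ is separable. Let $b_1,\dots,b_g$ be $\nu^2$ times the $g$-th roots of unity, with $\nu>0$ small. Their sum is zero because $g\ge2$, and
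$$
S_b=(2gX+1)\big((X-1)^{2g}-\nu^{2g}X^g\big).
$$
As $\nu\to0$, the roots other than $-1/2g$ are $\rho=1+\nu(z+o(1))$, where $z$ runs over the $2g$-th roots of unity. Integrating $\psi_b'=S_b/X^2$ from $1$ to $\rho$ gives
$$
\psi_b(\rho)-\psi_b(1)=\nu^n\big(z^n-nz+o(1)\big)=\nu^n\big(-2gz+o(1)\big).
$$
These $2g$ values $\psi_b(\rho)$ are distinct for small $\nu$ and tend to $\psi_0(1)=0$. The remaining value tends to $\psi_0(-1/2g)\ne0$.

Hence the discriminant of $\Delta_b$ is a non-zero polynomial function on the hyperplane $\sum b_i=0$. Fix a point $b$ of that hyperplane where it does not vanish and where all $b_i$ are integers divisible by $4^n(n!)^2$. Then $G_b$ lies in $4^nn!\,X^2\Z[X]$.

\smallskip\noindent{\em Step 2: no odd prime divides all the values of $\Delta_b$.}
For $p>n$, this follows from \eqref{Delta}, as $\Delta_b$ has degree $n$ modulo $p$. For odd $p\le n$, we have $S_b\equiv(2gX+1)(X-1)^{2g}\pmod p$, which has at most two roots, both non-zero. A multiple root of $H$ modulo $p$ is one of these, and each determines $t$ modulo $p$. So at most two of the $p$ residues $t$ are excluded.

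\smallskip\noindent{\em Step 3: the sieve.}
Put $t=4^{n-1}(1+4m)$ with $m$ in $\Z$. Then $h(x)=4^{1-n}H(1+4x)$ has the required form, with
$$
w(x)=m+4^{-n}\,G_b(1+4x)/(1+4x).
$$
Its discriminant differs by a power of $2$ from $\Delta(m):=\Delta_b(4^{n-1}(1+4m))$.

For all large $p$, the polynomial $\Delta$ is separable modulo $p$, so it has at most $n$ roots modulo $p^2$. Together with Step 2, this shows that the integers $m$ with $p^2\nmid\Delta(m)$ for all odd $p\le y$ have density at least some $c>0$ independent of $y$.

If $p$ is large and $p^2$ divides $\Delta(m)\ne0$, then $p^2$ divides the value of a single factor of degree at most $2$. For $1\le m\le Z$, this forces $p=O(Z)$. So for large $y$, the number of $m\le Z$ with $p^2\mid\Delta(m)$ for some $p>y$ is at most
$$
n+\sum_{y<p\le O(Z)}n\Big(\frac Z{p^2}+1\Big)=O\Big(\frac Zy+\frac Z{\log Z}\Big).
$$
Taking $y$ large, we find that the odd part of $\Delta(m)$ is squarefree for a positive proportion of $m$. These odd parts are unbounded, since $\ord(\disc h)=4g$ for all $m$.
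\end{proof}

\end{document}
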